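\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\BBE}{\mathbb{E}}
\newcommand{\cl}{\mathrm{cl}}

\title{\vspace{-0.7cm}Ramsey numbers of degenerate graphs versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that there is an absolute constant $C$ such that
$r(K_m,H)\le (2d/m)^{Cm}n$ whenever $2\le m\le d$ and $H$ is a $d$-degenerate graph on $n$ vertices.
In particular, $r(K_d,H)\le 2^{Cd}n$. The bound is optimal up to the value of $C$.
As a consequence, we determine $\log r(F,H)$ up to a constant factor for every graph $H$ and every
regular graph $F$ whose degree is at most the degeneracy of $H$.
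These results establish off-diagonal forms of conjectures of Sudakov and of Conlon, Fox, and Sudakov
on the optimal bound in the Burr--Erd\H{o}s problem. The diagonal conjectures remain open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Ramsey's theorem guarantees order inside every sufficiently large edge-colored complete graph, and
much of graph Ramsey theory is concerned with how large is large enough.
For graphs $F$ and $H$, the {\em Ramsey number} $r(F,H)$ is the least $N$ such that every red-blue
coloring of the edges of $K_N$ contains a blue copy of $F$ or a red copy of $H$. We write $r(H)=r(H,H)$.
The basic estimate, due to Erd\H{o}s and Szekeres \cite{ErSz}, is
\begin{equation}\label{eq:es}
 r(K_{m+1},K_{d+1})\le \binom{m+d}{m},
\end{equation}
and for $m\le d$ the right-hand side is $(2d/m)^{\Theta(m)}$.

Sparse graphs behave very differently from cliques. A graph is {\em $d$-degenerate} if each of its
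subgraphs has minimum degree at most $d$, and the least such $d$ is its {\em degeneracy}.
Burr and Erd\H{o}s \cite{BuEr} conjectured that $r(F,H)\le c_d n$ for every pair of $d$-degenerate
graphs on at most $n$ vertices. After important progress by Kostochka and Sudakov \cite{KoSu} and by
Fox and Sudakov \cite{FoSu09}, among others, the conjecture was proved by Lee \cite{Lee}.
His bound is doubly exponential in $d$, and he asked for the true dependence.
Sudakov \cite{Sudakov} had suggested that $r(H)\le 2^{O(d)}n$. Conlon, Fox, and Sudakov
\cite[Conjecture 2.16]{CoFoSu_survey} made the weaker conjecture that $\log r(H)=\Theta(d+\log n)$
for every $n$-vertex graph $H$ of degeneracy $d$.
Recently Chen and Lin \cite{ChLi} proved that $r(H)\le 2^{O(d\chi(H))}n\le 2^{O(d^2)}n$.
Thus the expected bound is known when the chromatic number is bounded.

The picture is complete if degeneracy is replaced by the maximum degree $\Delta$.
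Chv\'atal, R\"odl, Szemer\'edi, and Trotter \cite{ChRoSzTr} proved a linear bound.
The constant was reduced to $2^{O(\Delta\log^2\Delta)}$ by Graham, R\"odl, and Ruci\'nski \cite{GrRoRu},
to $2^{O(\Delta\log \Delta)}$ by Conlon, Fox, and Sudakov \cite{CoFoSu}, and finally to the optimal
$2^{O(\Delta)}$ by Dragani\'c and Sudakov \cite{DrSu}. The last paper also shows that, against any
opponent, a bounded degree graph is not much harder to find than a clique.

\begin{thm}[{\cite[Theorem 1.5]{DrSu}}]\label{thm:ds}
If $F$ has $n$ vertices and maximum degree at most $\Delta\ge1$, then
$r(F,H)\le 2n\, r(K_{4\Delta},H)^2$ for every graph $H$.
\end{thm}

This makes the Ramsey number of a clique versus a degenerate graph a central case of the problem.
Here there is an elementary bound. In a coloring with no blue $K_m$, pass to the blue neighborhood of a
vertex as long as one covers a $\frac1{2d}$ fraction of the current set, and then embed $H$ greedily.
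This gives $r(K_m,H)\le (2d)^m n$, which for $m=d$ is $2^{O(d\log d)}n$.
We are not aware of a better bound in the literature that is linear in $n$ and valid for all
$d$-degenerate $H$.

\medskip

In this paper we show that, up to a fixed power, the Erd\H{o}s--Szekeres bound \eqref{eq:es} is the
correct constant.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all integers $2\le m\le d$ and $n\ge1$.
If the edges of a complete graph on at least $(2d/m)^{Cm}n$ vertices are colored red and blue with no
blue $K_m$, then the red graph contains every $d$-degenerate graph on $n$ vertices.
In particular, every such graph $H$ satisfies $r(K_d,H)\le 2^{Cd}n$.
\end{thm}

No restriction is placed on the maximum degree, the chromatic number, or the order of $H$.
Combining Theorems~\ref{thm:ds} and \ref{thm:main}, we can replace the clique by an arbitrary graph of
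bounded degree, at the price of a fixed power of $n$.

\begin{thm}\label{thm:bounded}
There is an absolute constant $C'$ such that, for $1\le\Delta\le d$, if $F$ has maximum degree at most
$\Delta$, $H$ is $d$-degenerate, and both have at most $n$ vertices, then
$r(F,H)\le (2d/\Delta)^{C'\Delta}n^3$.
\end{thm}

Since $(2d/\Delta)^{\Delta}\le e^d$, this gives $\log r(F,H)=O(d+\log n)$. That is the bound conjectured by
Conlon, Fox, and Sudakov, in the case where one of the two graphs has maximum degree at most $d$ and the
other is an arbitrary $d$-degenerate graph. When $F$ is regular, a random coloring gives a matching
lower bound for every single $H$.

\begin{thm}\label{thm:order}
Let $F$ be a $\Delta$-regular graph and let $H$ be a graph of degeneracy $d\ge\Delta\ge1$.
Put $n=\max\{|V(F)|,|V(H)|\}$. Then, with absolute implied constants,
\[
 \log r(F,H)=\Theta\left(\Delta\log\frac{2d}{\Delta}+\log n\right).
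\]
\end{thm}

The same random coloring gives $r(K_m,K_{d+1})\ge\frac12(2d/m)^{(m-1)/4}$. Hence
Theorem~\ref{thm:main} is best possible up to the value of $C$ once $m$ exceeds an absolute constant.
We stress that we do not prove the diagonal conjectures, in which both graphs may have very large
degrees. The remaining difficulty is described in Section~\ref{sec:remarks}.

The proof of Theorem~\ref{thm:main} has two parts. The first finds a large set in which the blue graph is
sparse between all large subsets, with the right trade-off between the parameters. This already settles the
case of moderate maximum degree, which we present in Section~\ref{sec:moderate}.
The second part deals with vertices of large degree.
Section~\ref{sec:prelim} sets up the necessary notions and outlines the argument, and
Section~\ref{sec:embedding} contains the embedding scheme.
The three theorems are proved in Section~\ref{sec:main}, apart from one lemma that is proved in
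Section~\ref{sec:containers}. We close with some open problems.

\medskip

\noindent\textbf{Notation}.
We work in a complete graph whose edges are colored red and blue.
For nonempty vertex sets $X$ and $Y$, which may overlap, $b(X,Y)$ is the fraction of pairs in $X\times Y$
that form a blue edge. For a tuple $Q$ of vertices, $N(Q;X)$ is the set of vertices of $X$ that are not
joined in blue to any entry of $Q$. Thus a vertex of $N(Q;X)$ that does not appear in $Q$ is a common red
neighbor of $Q$. We write $|Q|$ for the length of $Q$, $QQ'$ for concatenation, and $\emptyset$ for the
empty tuple. For a probability measure $\pi$ on the vertices, $\pi^k$ is the product measure on $k$-tuples.
We use the inequality $1-\tau\ge e^{-2\tau}$ for $0\le\tau\le\frac12$ without comment, and we make no
attempt to optimize constants.

\section{Graphs of moderate maximum degree}\label{sec:moderate}

The following two notions are used throughout the paper.

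\begin{dfn}
Let $A$ be a nonempty vertex set. We say that $A$ is {\em $(\tau,s)$-sparse} if $b(X,Y)\le\tau$ for all
$X,Y\subseteq A$ with $|X|,|Y|\ge e^{-s}|A|$. We say that $A$ is {\em $(j,a)$-poor} if it contains at most
$(e^{-a}|A|)^j$ ordered blue cliques on $j$ vertices.
\end{dfn}

We record three immediate facts.
\begin{itemize}
\setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item[(F1)] If $A$ is $(\tau,s)$-sparse and $X\subseteq A$ has size at least $e^{-s}|A|$, then fewer than
$e^{-s}|A|$ vertices of $A$ have more than $\tau|X|$ blue neighbors in $X$.
\item[(F2)] Let $V\subseteq A$ and $|V|\ge e^{-c}|A|$. If $A$ is $(\tau,s)$-sparse with $s>c$, then $V$ is
$(\tau,s-c)$-sparse. If $A$ is $(j,a)$-poor, then $V$ is $(j,a-c)$-poor.
\item[(F3)] No set is $(1,a)$-poor with $a>0$.
\end{itemize}

The next lemma says that a dense blue pair allows us to halve the order of the scarce cliques.
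Its proof joins two cliques by dependent random choice, a standard use of that method (see \cite{FoSu11}).

\begin{lem}\label{lem:halve}
Let $j$ be a positive integer, let $a\ge s\ge1$, and let $A$ be $(2j,a+4s)$-poor.
Then either $A$ has a $(j,a)$-poor subset of size at least $e^{-3s}|A|$, or $A$ is $(\tau,s)$-sparse for
$\tau=\exp(-s^2/(5ja))$.
\end{lem}
\begin{proof}
Suppose that neither holds, and take $X,Y\subseteq A$ of size at least $e^{-s}|A|$ with $b(X,Y)>\tau$.
Let $t=\lfloor 5ja/s\rfloor$. Then $\tau^t\ge e^{-s}$ and $2st\ge 8ja\ge j(a+2s)+2s+1$.
Choose $t$ vertices of $Y$ independently and uniformly, and let $X'$ be their common blue neighborhood in $X$.
By convexity, $\BBE|X'|\ge e^{-s}|X|$. Hence $|X'|\ge e^{-2s}|X|$ with probability at least
$\frac12e^{-s}\ge e^{-2s}$.

Call a tuple in $X^j$ {\em thin} if it has fewer than $e^{-2s}|Y|$ common blue neighbors in $Y$.
The expected number of thin tuples in $(X')^j$ is at most $e^{-2st}|X|^j$. So there is an outcome in which
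$|X'|\ge e^{-2s}|X|$ and the number of thin tuples in $(X')^j$ is at most
\[
 e^{2s-2st}|X|^j\le \tfrac12\big(e^{-a-2s}|X|\big)^j.
\]
As $|X'|\ge e^{-3s}|A|$, the set $X'$ is not $(j,a)$-poor. It therefore contains more than
$\frac12(e^{-a-3s}|A|)^j$ ordered blue $j$-cliques that are not thin.
The common blue neighborhood of each of them has size at least $e^{-3s}|A|$, so it contains more than
$(e^{-a-3s}|A|)^j$ ordered blue $j$-cliques. Thus $A$ contains more than
$\frac12(e^{-a-3s}|A|)^{2j}\ge(e^{-a-4s}|A|)^{2j}$ ordered blue $2j$-cliques, a contradiction.
\end{proof}

Applying this lemma $\log d$ times with $s$ of order $d$ would lose a factor $2^{d\log d}$. Instead we let $s$
decrease geometrically, but more slowly than $j$. The losses are then summable, and a smaller $s$ is
compensated by a much smaller $\tau$.

\begin{lem}\label{lem:sparse}
Let $k$ be a power of two and let $\lambda\ge1$. Every $(k,10\lambda k)$-poor set $V$ has a subset of size at
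least $e^{-8\lambda k}|V|$ that is $(e^{-\lambda y/50},\lambda k/y)$-sparse for some $1\le y\le\sqrt k$.
\end{lem}
\begin{proof}
For $j\in\{1,2,4,\dots,k\}$ put $s_j=\lambda\sqrt{jk}$, and note that $10s_{2j}\ge14s_j$.
The set $V$ is $(k,10s_k)$-poor. Given a $(2j,10s_{2j})$-poor set, apply Lemma~\ref{lem:halve} with $a=10s_j$
and $s=s_j$. Either we pass to a $(j,10s_j)$-poor subset and continue, or the current set is
$(e^{-s_j/(50j)},s_j)$-sparse. The latter is the required property with $y=\sqrt{k/j}$, and by (F3) it must
eventually occur. The total loss in the exponent is at most
$3\sum_{j<k}s_j\le 3\lambda k/(\sqrt2-1)<8\lambda k$.
\end{proof}

The greedy embedding of Graham, R\"odl, and Ruci\'nski \cite{GrRoRu} now gives a special case of
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:moderate}
Let $d\ge2$. If $H$ is a $d$-degenerate graph on $n$ vertices with maximum degree at most $e^{\sqrt d}$, then
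$r(K_d,H)\le e^{O(d)}n$.
\end{thm}
\begin{proof}
Suppose that there is no blue $K_d$ among at least $e^{10^4d}n$ vertices. Apply Lemma~\ref{lem:sparse} with
$d\le k<2d$ and $\lambda=500$. We obtain a $(\tau,s)$-sparse set $A$ with $\tau=e^{-10y}$ and $s=500k/y$.
Then $s\ge500\sqrt d$, $(1-\tau)^d\ge e^{-s/4}$, and $e^{-s/4}|A|\ge2n$.

Embed $H$ into $A$ in an order in which each vertex has at most $d$ earlier neighbors.
The list of an unembedded vertex is $N(Q;A)$, where $Q$ consists of the images of its embedded neighbors.
We choose each image from its list so that no list loses more than a $\tau$ fraction of its elements.
Then all lists have size at least $e^{-s/4}|A|$. By (F1), the requirement excludes at most
$e^{\sqrt d-s}|A|\le\frac12e^{-s/4}|A|$ choices, and fewer than $n$ vertices have been used.
So a choice is always available.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

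From now on we fix integers $2\le m\le d$ and a coloring with no blue $K_m$, and we set
\[
 u=m\ln\frac{2d}{m},\qquad D=10d,\qquad I=40,\qquad L_i=\lceil 2^iu\rceil .
\]
The function $x\ln(2d/x)$ is concave on $[1,d]$ and has maximum $2d/e$. Hence $\ln(2d)\le u\le d$.
In particular,
\[
 e^u\ge 2d\ge4,\qquad L_i\le2^id,\qquad L_i<L_{i+1}\le2L_i.
\]

\subsection{Decomposing $H$}

The first lemma refines the decomposition in \cite{Lee} by controlling degrees at all scales at once.

\begin{lem}\label{lem:layers}
The vertex set of a $d$-degenerate graph $H$ on $n$ vertices can be partitioned into {\em layers}
$W_0,W_1,\dots$ such that the sets $U_\ell=\bigcup_{\ell'\ge\ell}W_{\ell'}$ have the following properties:
\begin{itemize}
\setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item[(i)] $|U_\ell|\le2^{-\ell}n$ for all $\ell$, and
\item[(ii)] for $0\le r\le\ell$, every vertex of $W_\ell$ has at most $8d\cdot4^r$ neighbors in $U_{\ell-r}$.
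\end{itemize}
\end{lem}
\begin{proof}
Let $U_0=V(H)$. Let $U_{\ell+1}$ be the set of vertices of $U_\ell$ that have more than $8d\cdot 4^r$ neighbors
in $U_{\ell-r}$ for some $0\le r\le\ell$, and put $W_\ell=U_\ell\setminus U_{\ell+1}$. Then (ii) holds.
The set $U_{\ell-r}$ contains $U_\ell$ and spans at most $d|U_{\ell-r}|$ edges. So by induction
\[
 |U_{\ell+1}|\le\sum_{r=0}^{\ell}\frac{2d\cdot 2^{r-\ell}n}{8d\cdot4^r}\le2^{-\ell-1}n.\qedhere
\]
\end{proof}

We will sometimes embed vertices ahead of their layers, and we must keep the number of embedded neighbors
bounded when we do so. Call $S\subseteq V(H)$ {\em closed} if every vertex outside $S$ has at most $2d$
neighbors in $S$.

\begin{lem}\label{lem:closure}
Every set $S$ of vertices in a $d$-degenerate graph is contained in a unique minimal closed set $\cl(S)$, and
$|\cl(S)|\le2|S|$.
\end{lem}
\begin{proof}
Starting from $S$, repeatedly add a vertex that has more than $2d$ neighbors in the current set.
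The final set is closed and lies in every closed set containing $S$. If $k$ vertices were added, then it spans
at least $2dk$ and at most $d(|S|+k)$ edges. Hence $k\le|S|$.
\end{proof}

\subsection{Ladders and risk}

We will use sparse sets whose parameters satisfy a fixed relation.

\begin{dfn}\label{dfn:type}
Let $i\ge I$. A set has {\em type $i$} if it is $(\tau,s)$-sparse for some $\tau$ and $s$ with
\[
 0<s\le\frac{u}{i^2}\qquad\text{and}\qquad\tau=\left(\frac{s}{2^id}\right)^3 .
\]
Such a set always comes with a fixed choice of $\tau$ and $s$. It is {\em terminal} if $\tau\le\frac1{100d}$.
\end{dfn}

A set of type $i$ has $\tau\le8^{-i}$. If it is not terminal, then
\begin{equation}\label{eq:slarge}
 s\ge\tfrac15\,2^id^{2/3}.
\end{equation}

\begin{dfn}\label{dfn:ladder}
Let $A$ be a non-terminal set of type $i$. Put $g=\lfloor s/10\rfloor$ and $R=\lceil L_i/g\rceil$.
A {\em ladder} on $A$ is a chain $A=V_0\supseteq V_1\supseteq\dots\supseteq V_R$ with $|V_R|\ge e^{-s/10}|A|$.
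A tuple $Q$ is {\em bad} for the ladder if there is some $r<R$ such that all entries of $Q$ lie in $V_{r+1}$
and $|N(Q;V_r)|<e^{-s/10}|V_r|$.
\end{dfn}

Note that the empty tuple is not bad. Given a ladder on a set of type $i$ and a probability measure $\pi$ on
the vertices, define the {\em risk} of a tuple $Q$ of length at most $D$ as
\[
 \Psi_i(Q)=\sum_{k=0}^{D-|Q|}e^{6kL_i}\,\pi^k\big(\{Q':QQ'\text{ is bad}\}\big).
\]
We call $Q$ {\em $i$-safe} if $\Psi_i(Q)<1$. Potentials of this kind on partial tuples appear, for example, in
\cite{FoSu09} and \cite{DrSu}.

\begin{prop}\label{prop:risk}
An $i$-safe tuple is not bad. If $|Q|<D$, then $\sum_y\pi(y)\Psi_i(Qy)\le e^{-6L_i}\Psi_i(Q)$.
In particular, if $Q$ is $i$-safe and $|Q|<D$, then the vertices $y$ for which $Qy$ is not $i$-safe have
$\pi$-measure less than $e^{-6L_i}$.
\end{prop}
\begin{proof}
The term $k=0$ of $\Psi_i(Q)$ equals $1$ when $Q$ is bad. The sum $\sum_y\pi(y)\Psi_i(Qy)$ equals $e^{-6L_i}$
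times the sum of the terms of $\Psi_i(Q)$ with $k\ge1$. The last claim follows from Markov's inequality.
\end{proof}

\subsection{Outline of proof}

The proof of Theorem~\ref{thm:moderate} breaks down for vertices of degree larger than $e^{s}$, which have too
many lists to protect. By Lemma~\ref{lem:layers}, it still works inside any block of about $s/10$ consecutive
layers. We place successive blocks on successive sets of a ladder. The ladder is built by nested dependent
random choice, as in \cite{KoSu, FoSu09, Lee}, so that few tuples are bad.
Because $\tau$ is tiny compared with $s/d$, a long ladder fits inside one sparse set.
A ladder of type $i$ accommodates all layers below $L_i$. The higher layers contain very few vertices, so we can
afford to place them in a smaller and sparser set of type $i+1$, and so on until we reach a terminal set.

Two difficulties remain. First, a vertex in a very high layer has so many neighbors that it cannot keep all of
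their tuples safe for a much lower ladder. We let it protect only its own ladder and the next one down.
The rare vertices that become unsafe for a lower ladder are embedded early, in a higher ladder.
This idea of moving endangered vertices forward comes from the proof of the blow-up lemma \cite{KoSaSz}.

Second, the higher sets are much smaller than the lower ones, and they are chosen after the lower ladders.
They could therefore consist entirely of bad tuples. To prevent this, we fix a small family of {\em containers}
before making any random choice. Every set that we use occupies at least an $e^{-3u}$ fraction of some
container, however small that set is. Each ladder is then chosen to work for all containers at once.

\section{Embedding scheme}\label{sec:embedding}

Let $M\ge I$. Throughout this section, $A_i$ is a set of type $i$ for $I\le i\le M$. The set $A_M$ is terminal,
and each of the others is non-terminal and carries a ladder. We also fix a probability measure $\pi$, which
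defines the risks $\Psi_i$ for $I\le i<M$. Put $n_I=n$, and $n_i=6\cdot2^{-L_{i-1}}n$ for $i>I$.

\begin{thm}\label{thm:embed}
Suppose that the following conditions hold:
\begin{itemize}
\setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item[(a)] for $i<M$, the set $A_{i+1}$ is contained in the last set of the ladder on $A_i$,
\item[(b)] $\pi(x)\ge e^{-5u}/|A_i|$ for all $i$ and all $x\in A_i$,
\item[(c)] $\Psi_i(\emptyset)\le e^{-2L_i}$ for all $i<M$, and
\item[(d)] $|A_i|\ge e^{2u}n_i$ for all $i$.
\end{itemize}
Then the red graph contains every $d$-degenerate graph $H$ on $n$ vertices.
\end{thm}

Fix the layers of $H$ given by Lemma~\ref{lem:layers}. We embed one vertex at a time.
For an unembedded vertex $w$, let $Q_w$ be the tuple of images of its embedded neighbors, in order of embedding.
We call $w$ $i$-safe if $Q_w$ is $i$-safe. By (c), all vertices are initially $i$-safe for every $i<M$.

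Vertices are embedded in batches. Let $U$ be the set of vertices embedded so far. To {\em schedule} a set $S$
means to form the batch $\cl(U\cup S)\setminus U$ and to embed it in non-increasing order of layer.
Thus $U$ is closed between batches. An unembedded vertex in the current batch has at most $2d$ neighbors in
earlier batches. By Lemma~\ref{lem:layers}(ii), it has at most $8d$ earlier neighbors in its own batch.
A vertex outside the batch never has more than $2d$ embedded neighbors. Hence $|Q_w|\le D$ at all times.

The algorithm runs through phases $M,M-1,\dots,I$.

\medskip

\noindent\textbf{Phase $M$}. Let $A'$ be the set of vertices of $A_M$ that have at most $|A_M|/(50d)$ blue
neighbors in $A_M$. If $M=I$, schedule all of $V(H)$. Otherwise schedule $U_{L_{M-1}}$. Then, as long as some
unembedded vertices are not $(M-1)$-safe, schedule the set of these vertices.
In this phase the {\em list} of a vertex $v$ is $N(Q_v;A')$, and $v$ is mapped to a uniformly random unused
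vertex of its list.

\medskip

\noindent\textbf{Phase $i<M$}. Let $\tau,s,g,R$ and $V_0,\dots,V_R$ belong to $A_i$ and its ladder.
This phase has a single batch. If $i=I$, schedule all of $V(H)$. Otherwise schedule $U_{L_{i-1}}$ together with
all unembedded vertices that are not $(i-1)$-safe.
{\em Block $r$} consists of the vertices of the batch whose layer lies in $[rg,(r+1)g)$.
The {\em list} of a vertex $v$ in block $r$ is $N(Q_v;V_r)$. We map $v$ to a vertex $y$ of its list, chosen
uniformly at random among those that obey the following rules.
\begin{itemize}
\setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item[1.] The vertex $y$ is unused.
\item[2.] For each unembedded neighbor $w$ of $v$, the tuple $Q_wy$ is $i$-safe if $w$ is in the batch, and
$(i-1)$-safe otherwise.
\item[3.] For each unembedded neighbor $w$ of $v$ in block $r$, the vertex $y$ is joined in blue to at most a
$\tau$ fraction of the list of $w$.
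\end{itemize}

For $I\le i<M$, let $Z_i$ be the set of vertices that have so far failed to be $i$-safe at some moment before
being embedded. The algorithm {\em aborts} as soon as $|Z_i|>e^{-L_i}n$ for some $i$.

\subsection{Proof of Theorem~\ref{thm:embed}}

We first show that the algorithm always has many choices.

\begin{lem}\label{lem:choices}
Until the algorithm aborts, every vertex to be embedded in phase $i$ has at least $e^{-2u}|A_i|$ permitted images.
\end{lem}
\begin{proof}
We claim that at most $n_i$ vertices are embedded in phases $M,\dots,i$. This is trivial for $i=I$.
For $i>I$, these vertices lie in the closure of $U_{L_{i-1}}\cup\bigcup_{j\ge i-1}Z_j$. By
Lemmas~\ref{lem:layers} and \ref{lem:closure}, their number is at most
$2(2^{-L_{i-1}}+2e^{-L_{i-1}})n\le n_i$. By (d), it follows that at most $e^{-2u}|A_i|$ vertices are ever in use
during phase $i$.

Consider phase $M$. Since $b(A_M,A_M)\le\frac1{100d}$, we have $|A'|\ge\frac12|A_M|$, and all images lie in $A'$.
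Every list therefore has size at least
\[
 \tfrac12|A_M|-D\cdot\frac{|A_M|}{50d}=\tfrac3{10}|A_M|\ge2e^{-2u}|A_M|,
\]
which proves the lemma for this phase.

Now let $i<M$. At the start of phase $i$, every unembedded vertex is $i$-safe and lies in a layer below $L_i$.
For $i=M-1$ this follows from the definition of phase $M$. For smaller $i$ it follows from the choice of the
batch in phase $i+1$ and from Rule~2. Thus the batch is the union of blocks $R-1,\dots,0$, and they are embedded
in this order. By Rule~2, the unembedded vertices of the batch remain $i$-safe and those outside it remain
$(i-1)$-safe.

When we start block $r$, all previous images lie in $V_{r+1}$, by (a) and the order of the blocks.
For each $w$ in block $r$, the tuple $Q_w$ is $i$-safe and hence not bad. So the list of $w$ has size at least
$e^{-s/10}|V_r|\ge e^{-s/5}|A_i|$ at this moment. By Rule~3, it later shrinks by a factor no smaller than
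$(1-\tau)^D\ge e^{-2\tau D}\ge e^{-s/10}$, where we used $\tau\le s/(2^id)$.
Hence all lists in block $r$ have size at least
\[
 \Lambda:=e^{-3s/10}|A_i|\ge e^{-u}|A_i|\ge4e^{-2u}|A_i|.
\]
It suffices to show that each rule excludes at most $\Lambda/4$ vertices. For Rule~1 this was shown above.

By Lemma~\ref{lem:layers}(ii), the vertex $v$ has degree at most $8d\cdot4^{L_i}\le e^{2L_i}$.
By Proposition~\ref{prop:risk}, each neighbor excludes under Rule~2 a set of $\pi$-measure at most
$e^{-6L_{i-1}}\le e^{-3L_i}$. The excluded set thus has measure at most $e^{-L_i}$. By (b), it contains at most
$e^{5u-L_i}|A_i|\le e^{-2u}|A_i|\le\Lambda/4$ vertices of $A_i$.

Finally, by Lemma~\ref{lem:layers}(ii), the vertex $v$ has at most $8d\cdot4^g$ neighbors in its block.
By (F1), Rule~3 excludes at most $8d\cdot4^{s/10}e^{-s}|A_i|$ vertices. This is at most $\Lambda/4$ by
\eqref{eq:slarge}.
\end{proof}

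\begin{proof}[Proof of Theorem~\ref{thm:embed}]
By Lemma~\ref{lem:choices} and (b), conditionally on the past, the next image equals any given vertex $y$ with
probability at most $e^{7u}\pi(y)$. Fix $w\in V(H)$ and $I\le i<M$, and stop the sequence $\Psi_i(Q_w)$ when $w$ is
embedded or the algorithm aborts. The sequence changes only when a neighbor of $w$ is embedded. In that case
Proposition~\ref{prop:risk} shows that the conditional expectation of its next value is at most
$e^{7u-6L_i}\Psi_i(Q_w)\le\Psi_i(Q_w)$. It is therefore a non-negative supermartingale.
By (c), it ever reaches $1$ with probability at most $e^{-2L_i}$.

Consequently the final set $Z_i$ satisfies $\BBE|Z_i|\le e^{-2L_i}n$. By Markov's inequality, the algorithm aborts
with probability at most $\sum_{i\ge I}e^{-L_i}<1$. If it does not abort, then it produces an injective map that
sends no edge of $H$ to a blue edge. This is a red copy of $H$.
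\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first construct a ladder whose risk is small for many measures at the same time.

\begin{lem}\label{lem:ladder}
Let $A$ be a non-terminal set of type $i$, and let $\Pi$ be a family of at most $e^{dL_I}$ probability measures on
the vertices. Then there is a ladder on $A$ such that $\Psi_i(\emptyset)\le e^{-2L_i}$ for every $\pi\in\Pi$.
\end{lem}
\begin{proof}
Put $z=2^id/s$. Then $\tau=z^{-3}$ and $1\le z\le5d^{1/3}$. Since $g\ge s/20$ and $L_i\le sz$, we have $R\le21z$.
Let $t=\lceil1000dz\rceil$ and $\eta=\frac12(1-\tau)^t$. Using $z^2\le25d$, we obtain
\[
 R\ln\frac1\eta\le21z\left(1+\frac{2002d}{z^2}\right)\le\frac{43000d}{z}\le\frac{s}{10}.
\]
Thus $\eta^R\ge e^{-s/10}$.

Suppose that $r<R$ and that $V_r$ has been constructed with $|V_r|\ge\eta^r|A|$. Then $b(V_r,V_r)\le\tau$.
Choose $T\in V_r^t$ uniformly at random and put $V_{r+1}=N(T;V_r)$. By convexity,
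$\BBE|V_{r+1}|\ge(1-\tau)^t|V_r|=2\eta|V_r|$. Hence $|V_{r+1}|\ge\eta|V_r|$ with probability at least
$\eta\ge e^{-s}$.

Let $Q$ be a tuple with $|N(Q;V_r)|<e^{-s/10}|V_r|$. If all entries of $Q$ lie in $V_{r+1}$, then all entries of $T$
lie in $N(Q;V_r)$. This has probability at most $e^{-st/10}\le e^{-100dL_i}$. Define
\[
 \xi_r=\sum_{\pi\in\Pi}\sum_{k=1}^{D}\pi^k\Big(\big\{Q\in V_{r+1}^k:|N(Q;V_r)|<e^{-s/10}|V_r|\big\}\Big).
\]
Then $\BBE\xi_r\le D|\Pi|e^{-100dL_i}\le De^{-99dL_i}$. We may therefore fix $T$ so that $|V_{r+1}|\ge\eta|V_r|$ and
$\xi_r\le e^sDe^{-99dL_i}$.

This defines a ladder. Each of $R$, $D$, and $e^s$ is at most $e^{L_i}$. So for every $\pi\in\Pi$,
\[
 \Psi_i(\emptyset)\le e^{6DL_i}\sum_{r<R}\xi_r\le RDe^{s}e^{-39dL_i}\le e^{-2L_i}.\qedhere
\]
\end{proof}

Call a nonempty set $P$ an {\em $i$-container} if every $V\subseteq P$ with $|V|\ge e^{-3u}|P|$ has a subset of
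type $i$ and of size at least $e^{-u/i^2}|V|$. The cost of finding a container grows with $i$. What matters is
that the further cost $u/i^2$, which is paid inside the container, is summable.
The following lemma is proved in Section~\ref{sec:containers}.

\begin{lem}\label{lem:container}
For every $i\ge I$, every nonempty set $X$ contains an $i$-container of size at least $\exp(-600i^3u)|X|$.
\end{lem}

\subsection{Cliques}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C=602I^4$, and suppose that the coloring has $N\ge e^{Cu}n=(2d/m)^{Cm}n$ vertices.
Put $J=I+\lceil\log_2d\rceil$. Every set of type $J$ is terminal, since $8^{-J}\le\frac1{100d}$.

We begin by building a tree of {\em pieces}. The whole vertex set is the only piece of level $I-1$.
Let $P$ be a piece of level $i-1$, where $i\le J$. Use Lemma~\ref{lem:container} to remove disjoint $i$-containers from
$P$, one at a time, until fewer than $\frac12e^{-3u}|P|$ vertices remain. These containers are the {\em children} of
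$P$, and they are pieces of level $i$. Each child has size at least $\exp(-601i^3u)|P|$.
Hence every piece of level $i\ge I$ has size at least $\exp(-601i^4u)N$. Pieces of the same level are disjoint, so the
number of pieces of level at least $I$ is at most
\[
 J\exp(601J^4u)\le\exp(2^{J-1}u)\le e^{dL_I}.
\]
A piece of level $i\ge I$ determines a chain $P_I\supseteq\dots\supseteq P_i$ of pieces that ends in it.
Associate with it the average of the uniform measures on $P_I,\dots,P_i$. Let $\Pi$ be the family of all these measures.

We now construct the sets $A_i$ and their ladders. Put $\delta_{I-1}=1$ and
$\delta_i=\frac12e^{-2u/i^2}\delta_{i-1}$. Since $2^{J-I+1}\le4d\le e^{2u}$ and $\sum_{i\ge I}2/i^2\le1$, we have
$\delta_i\ge e^{-3u}$ for all $i\le J$. Let both $P_{I-1}$ and $B_{I-1}$ be the whole vertex set.

Suppose that $i\le J$, that $P_{i-1}$ is a piece of level $i-1$, and that $B_{i-1}\subseteq P_{i-1}$ has size at least
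$\delta_{i-1}|P_{i-1}|$. The children of $P_{i-1}$ are disjoint and cover at least half of $B_{i-1}$.
So some child $P_i$ satisfies
\[
 |B_{i-1}\cap P_i|\ge\tfrac12\delta_{i-1}|P_i|\ge e^{-3u}|P_i|.
\]
As $P_i$ is an $i$-container, there is a set $A_i\subseteq B_{i-1}\cap P_i$ of type $i$ with
$|A_i|\ge\frac12e^{-u/i^2}\delta_{i-1}|P_i|$. If $A_i$ is terminal, put $M=i$ and stop.
Otherwise apply Lemma~\ref{lem:ladder} to $A_i$ and $\Pi$, and let $B_i$ be the last set of the resulting ladder.
Since $s\le u/i^2$, we have $|B_i|\ge\delta_i|P_i|$, and we may continue. The process stops with $M\le J$, and
$|A_i|\ge e^{-3u}|P_i|$ for all $I\le i\le M$.

Let $\pi\in\Pi$ be the measure associated with $P_M$. We check the conditions of Theorem~\ref{thm:embed}.
Conditions (a) and (c) hold by construction. For $x\in A_i$ we have
\[
 \pi(x)\ge\frac1{(J-I+1)|P_i|}\ge\frac{e^{-5u}}{|A_i|},
\]
which is (b). For (d), note that $|A_i|\ge\exp(-3u-601i^4u)N$. When $i=I$, this is at least $e^{2u}n$ by the choice
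of $C$. When $i>I$, we have $n_i\le\exp(2u-2^{i-2}u)n$, and (d) follows from $N\ge n$ and $601i^4+7\le2^{i-2}$.
Hence the red graph contains every $d$-degenerate graph on $n$ vertices.
\end{proof}

\subsection{Graphs of bounded degree}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The graph $H$ is $4d$-degenerate. Theorem~\ref{thm:main}, applied with $4\Delta$ and $4d$ in place of $m$ and $d$, gives
$r(K_{4\Delta},H)\le(2d/\Delta)^{4C\Delta}n$. By Theorem~\ref{thm:ds},
$r(F,H)\le2(2d/\Delta)^{8C\Delta}n^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The upper bound is Theorem~\ref{thm:bounded}. For the lower bound, put $\kappa=2d/\Delta$ and $p=\kappa^{-1/2}$.
Take $N=\lfloor\frac12\kappa^{\Delta/4}\rfloor$ vertices, and color each edge blue independently with probability $p$.
The expected number of blue copies of $F$ is at most $(Np^{\Delta/2})^{|V(F)|}\le\frac14$.
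Let $H'$ be a subgraph of $H$ with minimum degree $d$. Since
$pd/2=\Delta\sqrt\kappa/4\ge(\Delta/4)\ln\kappa$, the expected number of red copies of $H'$ is at most
$(Ne^{-pd/2})^{|V(H')|}\le\frac14$. Hence $r(F,H)\ge\frac12\kappa^{\Delta/4}$.

Both graphs have an edge, so a coloring with only one color shows that $r(F,H)\ge n\ge2$.
Together these bounds give $r(F,H)^3\ge\kappa^{\Delta/4}n$.
\end{proof}

\section{Containers}\label{sec:containers}

It remains to prove Lemma~\ref{lem:container}. We apply Lemma~\ref{lem:halve} up to $i$ times, with one large value
of $s$. If this produces a sparse set, then its sparseness survives the passage to $V$. If it does not, then the
scarce cliques have become so small that Lemma~\ref{lem:sparse} can be applied inside $V$ at almost no cost.

\begin{proof}[Proof of Lemma~\ref{lem:container}]
Put $\beta=\ln(2d/m)$, so that $u=m\beta$ and $\beta\ge\ln2$. Let $k$ be the power of two with $m\le k<2m$.
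Let $S=200i^2u$, and put $a_q=(4(i-q)+1)S$ for $0\le q\le i$.

The set $X$ contains no blue $K_k$, so it is $(k,a_0)$-poor. Suppose that $q<i$ and that we have reached a
$(k/2^q,a_q)$-poor set. By (F3), $k/2^q\ge2$. Apply Lemma~\ref{lem:halve} with $j=k/2^{q+1}$, $a=a_{q+1}$, and $s=S$.
Either we pass to a $(k/2^{q+1},a_{q+1})$-poor subset, or the current set is $(\tau,S)$-sparse with
\[
 \tau=\exp\left(-\frac{S^2}{5ja}\right)\le\exp\left(-\frac{S}{20im}\right)=e^{-10i\beta}.
\]
After at most $i$ steps we obtain a set $P$ with $|P|\ge e^{-3iS}|X|=\exp(-600i^3u)|X|$ that is either
$(e^{-10i\beta},S)$-sparse or $(k/2^i,S)$-poor. We show that $P$ is an $i$-container.
Fix $V\subseteq P$ with $|V|\ge e^{-3u}|P|$. In both cases we use the inequality
\begin{equation}\label{eq:beta}
 4^i\cdot\frac{2d}{m}\le e^{3i\beta}.
\end{equation}

\medskip

\noindent\textbf{Case 1}. The set $P$ is $(e^{-10i\beta},S)$-sparse.

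Put $s=u/i^2$. By (F2), the set $V$ is $(e^{-10i\beta},s)$-sparse. Since $u\ge m/2$ and $i^2\le2^i$, inequality
\eqref{eq:beta} gives $2^id/s\le e^{3i\beta}$. Thus $e^{-10i\beta}\le(s/(2^id))^3$, and $V$ itself has type $i$.

\medskip

\noindent\textbf{Case 2}. The set $P$ is $(k',S)$-poor, where $k'=k/2^i$.

Put $\lambda=600i\beta$. Since $i\ge40$,
\[
 10\lambda k'\le12000\,i\,2^{-i}u\le\frac{u}{i^2}\le S-3u.
\]
By (F2), the set $V$ is $(k',10\lambda k')$-poor. Lemma~\ref{lem:sparse} gives a subset $A$ of size at least
$e^{-u/i^2}|V|$ that is $(e^{-12i\beta y},s)$-sparse, where $y\ge1$ and $s=\lambda k'/y\le u/i^2$.
Using $k'\ge m/2^i$, \eqref{eq:beta}, and $y\le e^{i\beta y}$, we find that
\[
 \frac{2^id}{s}\le\frac{4^id}{m}\,y\le e^{4i\beta y}.
\]
Hence $e^{-12i\beta y}\le(s/(2^id))^3$, and $A$ has type $i$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\noindent\textbf{The diagonal problem}.
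Let $H$ be a $d$-degenerate graph on $n$ vertices, and consider a coloring with no monochromatic copy of $H$.
By Theorem~\ref{thm:main}, every set of $2^{Cd}n$ vertices contains both a red $K_d$ and a blue $K_d$.
So the conjectures of Sudakov and of Conlon, Fox, and Sudakov can fail only for colorings in which both colors
contain large cliques everywhere. Our method says nothing about such colorings.
Lemma~\ref{lem:halve} relies on joining two blue cliques across a dense blue pair, and we do not know how to join two
degenerate graphs in this way at a comparable cost. One would like an analogue of Theorem~\ref{thm:ds} in which $F$
is only assumed to be degenerate. Together with Theorem~\ref{thm:main}, it would prove the conjecture of Conlon, Fox,
and Sudakov.

\medskip

\noindent\textbf{Larger cliques}.
For $m>d$, Theorem~\ref{thm:main} gives $r(K_m,H)\le2^{Cm}n$, since $H$ is then also $m$-degenerate.
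When $m$ is much larger than $d$, we expect that \eqref{eq:es} still gives the right answer.

\begin{conj}
There is a constant $C$ such that $r(K_m,H)\le\binom{m+d}{m}^Cn$ for all positive integers $m$ and $d$ and every
$d$-degenerate graph $H$ on $n$ vertices.
\end{conj}

Theorem~\ref{thm:main} proves this whenever $m=O(d)$. With maximum degree in place of degeneracy, the conjecture
follows from Theorem~\ref{thm:ds} and \eqref{eq:es}.

\medskip

\noindent\textbf{Related problems}.
It would be interesting to replace $n^3$ by $n$ in Theorem~\ref{thm:bounded}. Our proof does not give this, because
the higher containers may have far fewer than $n$ vertices, and the absence of a blue $F$ says nothing about such
small sets. One may also ask for a version of Theorem~\ref{thm:main} with more colors, in which all colors but one
forbid a clique.

\end{document}
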